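\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ob}{\mathrm{ob}}
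\newcommand{\HK}{\mathrm{HK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{Hdg}}

\begin{document}
\title[Integral deformation of log-motivic classes]{Integral $p$-adic deformation of log-motivic cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be proper and semistable over a $p$-adic ring of ramification index $e$. We prove that a log-motivic class of weight $n$ on the special fibre lifts \emph{integrally} to a continuous pro-class exactly when its Hyodo-Kato class is Hodge, provided that $en<p-1$ and that Hodge cohomology is torsion-free in the degree of the class. For arbitrary $p$, $e$ and $n$ the criterion holds after multiplication by an explicit power of $p$. For $n\leq p-2$ and torsion-free Hodge cohomology in even degrees only, we obtain a smaller power, which is optimal over cyclotomic fields. The theorem of Gregory and Langer is the rational statement for $e=1$ and $n<p$.
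\end{abstract}
\maketitle

\section{Introduction}
This paper is about the denominators in the deformational part of the $p$-adic variational Hodge conjecture. For schemes with semistable reduction we give a range in which they disappear, and we bound them outside that range.

Throughout, $K$ is a complete discretely valued field of characteristic zero whose residue field $k$ is perfect of characteristic $p$. Put $W=W(k)$, $K_0=W[1/p]$ and $e=[K:K_0]$. Let $X$ be a proper semistable $\OO_K$-scheme with special fibre $Y$. We allow a horizontal divisor $\Delta$, possibly empty. Write $\omega_X^\bullet$ for the logarithmic de Rham complex over $\OO_K$, and set
\[
H^i_{\dR}=\mathbb{H}^i(X,\omega_X^\bullet)\otimes\Q,\qquad H^i_{\Hdg}=\bigoplus_qH^{i-q}(X,\omega^q_X).
\]

For $e=1$, $n<p$ and $\Delta=\emptyset$, Gregory and Langer \cite{GL21} glue a log-motivic complex $\Z_{\log,Y}(n)$ to the log-syntomic complex, following Bloch-Esnault-Kerz \cite{BEK14}, and obtain a pro-complex $\Z_{\log,X_\bullet}(n)$. They show that a rational class of degree $2n$ lifts to it precisely when its Hyodo-Kato class lies in $\Fil^nH^{2n}_{\dR}$. We glue to truncated $p$-adic vanishing cycles instead. This makes sense for all $p$, $e$ and $n$. It gives their pro-complex for $n\leq p-2$ and an isogenous one for $n=p-1$ (Remark \ref{compare}).

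We say that $z\in\mathbb{H}^i(Y,\Z_{\log,Y}(n))$ \emph{lifts} if it comes from $\mathbb{H}^i_{\mathrm{cont}}(Y,\Z_{\log,X_\bullet}(n))$, and that it is \emph{Hodge} if $c_{\HK}(z)\in\Fil^nH^i_{\dR}$. The second condition only involves rational cohomology. Let
\[
s=\min\{h\geq0\,:\,en<p^h(p-1)\}.
\]

\begin{thm}\label{main}
Let $n\geq1$, let $i$ be any integer and let $z\in\mathbb{H}^i(Y,\Z_{\log,Y}(n))$.
\begin{enumerate}[\rm(a)]
\item A non-zero multiple of $z$ lifts if and only if $z$ is Hodge. In that case $p^{a+2n(s+3)}z$ lifts, where $p^a$ kills the torsion of $\mathbb{H}^i(X,\omega_X^{<n})$.
\item Suppose that $H^i_{\Hdg}$ is torsion-free and $en<p-1$. Then $z$ itself lifts if and only if it is Hodge.
\item Suppose that $H^i_{\Hdg}$ is torsion-free, that $n\leq p-2$, and that $H^{i-1-q}(X,\omega_X^q)=0$ for $q\leq n-2$. Then $p^{ns}z$ lifts if and only if $z$ is Hodge.
\end{enumerate}
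\end{thm}

For instance, the hypothesis on torsion holds for abelian schemes and for smooth complete intersections. Neither the exponent in (c) nor the inequality in (b) can be improved in general.

\begin{thm}\label{sharp}
Let $k=\overline{\mathbb{F}}_p$ and $n\geq1$.
\begin{enumerate}[\rm(a)]
\item Let $p>2$ and $K=K_0(\mu_{p^\sigma})$ with $\sigma\geq1$. There are a product $X$ of $n$ projective K3 surfaces over $\OO_K$ and a class $z\in\mathrm{CH}^n(Y)$ such that $p^cz$ lifts if and only if $c\geq n\sigma$. Here $\sigma=s$ if $n<p$.
\item Let $n\geq[K(\mu_p):K]$. There are a smooth projective $X$ with a smooth divisor $\Delta$ such that $H^{2n-1}_{\Hdg}$ is torsion-free, and a Hodge class in the motivic cohomology group $H^{2n-1}(Y\setminus\Delta,\Z(n))$ which does not lift. In particular, if $e$ divides $p-1$, the conclusion of Theorem \ref{main}(b) fails for every $n$ with $en\geq p-1$.
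\end{enumerate}
\end{thm}

\begin{rem}
\
\begin{enumerate}[(i)]
\item Rational lifting criteria in $K$-theory are known for all $p$ and $e$. They are due to Antieau-Mathew-Morrow-Nikolaus \cite[Theorem D]{AMMN22} for good reduction and to Binda-Lundemo-Merici-Park \cite{BLMP26} for semistable reduction. The first sentence of Theorem \ref{main}(a) is their counterpart here, and is close to the results of \cite{NN16} and \cite{CN17}. What is new is the integral information.
\item For smooth $X$, $e=1$ and $n<p$, there is an integral criterion in terms of a refined crystalline class \cite[Theorem 8.5]{BEK14}. The introduction of that paper warns that it does not persist over ramified bases. Parts (b) and (c) show what does persist, and for $e,n>1$ they appear to be new even for good reduction. The case of line bundles goes back to Berthelot-Ogus \cite[Theorem 3.8]{BO83} and Yamashita \cite{Yam11}.
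\item Gregory and Langer did not expect their pro-complex to be an integral extension of $\Z_{\log,Y}(n)$ by a truncated de Rham complex. We show that it is one if $2en<p-1$, for a suitable de Rham complex (Proposition \ref{triangle}). We do not use the integral Hyodo-Kato comparison of the recent preprint \cite{BS26}.
\item We do not address the algebraisation of continuous classes, and the constant in Theorem \ref{main}(a) is not optimal. For $e<p-1$ we do not know the exact range of Theorem \ref{main}(b) if $e\nmid p-1$, or if one insists on $\Delta=\emptyset$ or on $i=2n$.
\end{enumerate}
\end{rem}

The obstruction to lifting a Hodge class is torsion, so the task is to bound the torsion in relative syntomic cohomology. We filter by powers of a uniformiser, as in the local computations of Kurihara \cite{Kur87} and Tsuji \cite{Tsu99}. The first few steps are killed by $p^{ns}$, by a form of the Frobenius trick of Dwork and Berthelot-Ogus. The rest becomes a de Rham complex modulo $p$, and this is enough to see that its cohomology is torsion-free. An inequality of the same shape as $en<p-1$, with the degree in place of the weight, is familiar from torsion comparison theorems \cite{Car08}.

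\subsection{Conventions}
We work in the category $D_{\mathrm{pro}}(Y_{\mathrm{\acute{e}t}})$ of \cite[Appendix A]{BEK14}, and $H^i(\mathcal{F})$ denotes continuous \'etale hypercohomology of $Y$. A complex of $p$-torsion-free $p$-adic sheaves stands for the system of its reductions modulo $p^r$, so its cohomology is derived $p$-complete. Ideals and tensor products are $p$-adically completed. An \emph{isogeny} is a map whose cone is killed by a power of $p$. We fix a uniformiser $\pi$ of $K$.

\section{Log-motivic pro-complexes}

\subsection{Vanishing cycles}
Semistability means that $X$ is \'etale locally \'etale over $\OO_K[x_1,\ldots,x_d]/(x_1\cdots x_f-\pi)$, with $\Delta$ given by $x_{f+1}\cdots x_g=0$. Let $M$ be the log-structure of $Y\cup\Delta$, and consider the inclusions
\[
\iota:Y\to X,\qquad\jmath:X\setminus(Y\cup\Delta)\to X,\qquad u:Y^\circ=Y^{\mathrm{sm}}\setminus\Delta\to Y.
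\]
On $Y^\circ$ put $d\log(v\pi^c)=d\log[\bar v]+c\theta$ for a unit $v$, where $\theta$ is an exterior variable of degree one. Let
\[
\cL^n_r\subset u_*\bigl(W_r\Omega^n_{Y^\circ}\oplus W_r\Omega^{n-1}_{Y^\circ}\theta\bigr)
\]
be the \'etale subsheaf generated by the symbols $d\log x_1\wedge\cdots\wedge d\log x_n$, $x_l\in\iota^*M^{\mathrm{gp}}$. For $\Delta=\emptyset$ this is the sheaf $W_r\tilde\omega^n_{Y/k,\log}$ of \cite{GL21}. Set
\[
\cL^n=(\cL^n_r)_r,\qquad\Psi(n)=\bigl(\tau_{\leq n}\iota^*R\jmath_*\Z/p^r(n)\bigr)_r.
\]

\begin{lemma}\label{symbols}
The sheaf $\iota^*R^n\jmath_*\Z/p^r(n)$ is generated by Galois symbols. There is a map $\rho:\Psi(n)\to\cL^n[-n]$ which sends $\{x_1,\ldots,x_n\}$ to $d\log x_1\wedge\cdots\wedge d\log x_n$.
\end{lemma}
\begin{proof}
For $\Delta=\emptyset$ the first claim is \cite[Theorem 1.6]{Hyo88}. In general we use induction on the number of local branches of $\Delta$, as in \cite[\S5]{SS20}. Write $\Delta=\Delta'+\Delta_1$ with $\Delta_1=\{x=0\}$. The sheaf of $(X,\Delta)$ has a residue map to the sheaf of $(\Delta_1,\Delta'\cap\Delta_1)$ in weight $n-1$. The symbols $\{x,x_2,\ldots,x_n\}$ map onto generators of the target, and by the Gysin sequence the kernel comes from $(X,\Delta')$. This proves the first claim.

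Over $Y^\circ$ the map $\rho$ exists by \cite[Theorem 1.4]{BK86}. By the first claim, the adjoint map lands in $\cL^n_r$.
\end{proof}

\begin{defn}\label{definition}
Let $\epsilon:Y_{\mathrm{\acute{e}t}}\to Y_{\mathrm{Zar}}$ be the change of topology. Let $\Z_{\log,Y}(n)$ be any complex of Zariski sheaves with a map $d\log:\Z_{\log,Y}(n)\to R\epsilon_*\cL^n[-n]$. We define $\Z_{\log,X_\bullet}(n)$ as the homotopy fibre product of
\[
\Z_{\log,Y}(n)\xrightarrow{d\log}R\epsilon_*\cL^n[-n]\xleftarrow{\ \rho\ }R\epsilon_*\Psi(n).
\]
\end{defn}

Theorem \ref{main} holds for every such complex. Thus it applies to the complex of \cite{GL21} with its map $d\log$, but does not depend on the results of that paper. Another example is $R\epsilon_*M_Y^{\mathrm{gp}}[-1]$, which gives the logarithmic Picard group. In Theorem \ref{sharp}, where $X$ and $\Delta$ are smooth, we take the derived direct image of the motivic complex of $Y\setminus\Delta$. By purity and \cite{Ker09} it lies in degrees $\leq n$ and its $\cH^n$ is generated by symbols, so $d\log$ is defined.

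Put $\cR(n)=\fib(\rho)$, and let $\ob:H^i(\cL^n[-n])\to H^{i+1}(\cR(n))$ be the boundary map. For $\zeta=d\log z$, the definition gives
\begin{equation}\label{criterion}
z\text{ lifts}\iff\zeta\in\rho\bigl(H^i(\Psi(n))\bigr)\iff\ob(\zeta)=0.
\end{equation}

\section{Log-syntomic cohomology in arbitrary weight}

\subsection{Crystalline complexes}
Let $E=t^e-pc(t)$ be the minimal polynomial of $\pi$ over $W$, so that $c(0)$ is a unit. Let $S$ be the completed PD-envelope of $W[t]\to\OO_K$, with the log-structure of $t$, the Frobenius $t\mapsto t^p$ and the PD-filtration $\Fil^jS$. It is a local domain, and $\mathrm{gr}^jS=\OO_K\cdot E^{[j]}$. The elements $b_l=t^l/\lfloor l/e\rfloor!$ form a topological $W$-basis. Let $I_m$ be the ideal spanned by the $b_l$ with $l\geq m$. For $1\leq m\leq e$ we have $S/I_m=W[t]/t^m$, and $E$ is $p$ times a unit in this ring. Since $x-v_p(x!)\geq\min(x,p-1)$ for all integers $x\geq0$, it follows that
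\begin{equation}\label{image}
\Fil^jS\cdot(S/I_m)=p^j(S/I_m)\qquad(1\leq m\leq e,\ 0\leq j\leq p-1).
\end{equation}

Every affine open of $X$ has a formal log-smooth lifting $Z_0$ over $W[[t]]$ with a lifting of Frobenius \cite[\S3]{Kat89}. Choose these for a finite affine cover. Their products $Z$ over $W[[t]]$ form an embedding system. Let $D$ be the structure sheaf of the completed log PD-envelope, with its PD-filtration. Put $F^mD=I_mD$ and $F^m\Fil^j=F^m\cap\Fil^j$. \'Etale locally $D$ is a PD-polynomial algebra over $\OO_{Z_0}\otimes_{W[[t]]}S$ in some variables $y$, and $\OO_{Z_0}$ is flat over $W[[t]]$. Hence
\begin{equation}\label{local}
F^m\Fil^jD=\widehat{\bigoplus_\nu}\ \OO_{Z_0}\otimes_{W[[t]]}\bigl(I_m\cap\Fil^{j-|\nu|}S\bigr)\,y^{[\nu]}.
\end{equation}
We shall use the absolute and the relative de Rham complex,
\[
\cA=D\otimes\omega^\bullet_{Z/W},\qquad\cB=D\otimes\omega^\bullet_{Z/W[[t]]},
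\]
where $W$ has the trivial log-structure. Both are filtered by $F^m$ and by $\Fil^j$, the latter being $\Fil^{j-q}D\otimes\omega^q$ in degree $q$. With $\theta=d\log t$ we have exact sequences
\begin{equation}\label{theta}
0\to F^m\Fil^{j-1}\cB[-1]\xrightarrow{\theta\wedge}F^m\Fil^j\cA\to F^m\Fil^j\cB\to0.
\end{equation}
Frobenius $\varphi$ maps $F^m$ to $F^{pm}$, is divisible by $p^q$ in degree $q$, and satisfies $\varphi\theta=p\theta$. We write $\varphi_j=p^{-j}\varphi$. This is defined on $\Fil^j$ for $j\leq p-1$.

All complexes are formed on the embedding system and then pushed forward to $Y$. By \eqref{local} and the filtered Poincar\'e lemma, local statements in the derived category may be checked for $Z=Z_0$. Define
\[
\cT=\fib(p^n-\varphi:\Fil^n\cA\to\cA),\qquad\cT'=\fib(p^n-\varphi:\cA\to\cA),
\]
and, for $n<p$, the Kato-Tsuji complex $\cS(n)=\fib(1-\varphi_n:\Fil^n\cA\to\cA)$. We use three known results. The last two are also recalled in \cite[\S2]{EN19}.

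\begin{enumerate}
\item[(HK)] The complex $R\Gamma(\cB)$ is perfect over $S$ and commutes with derived base change. Let $H^i_{\HK}=H^i(\cB/F^1)_\Q$. The projection $H^i(\cB)_\Q\to H^i_{\HK}$ has a unique $\varphi$-equivariant $K_0$-linear section, and this induces $S[1/p]\otimes H^i_{\HK}\cong H^i(\cB)_\Q$. The Hyodo-Kato map is this section followed by $H^i(\cB)_\Q\to H^i_{\dR}$. See \cite[\S5]{HK94}, \cite[\S4.4]{Tsu99} and \cite[\S1]{Bei13}.
\item[(T)] For $n\leq p-2$ there is an isomorphism $\cS(n)\cong\Psi(n)$ which respects symbols \cite[Theorem 5.1]{Tsu00}.
\item[(CN)] For every $n$ there is an isogeny $\alpha:\tau_{\leq n}\cT\to\Psi(n)$ which sends each symbol to $p^{3n}$ times the Galois symbol \cite[Theorem 1.1]{CN17}.
\end{enumerate}
The normalisation in (CN) is obtained as follows. The period map has coefficients in $(p^ll!)^{-1}\Z_p(n)$, where $l=\lfloor n/(p-1)\rfloor$, and it sends a symbol to $p^n$ times the Galois symbol \cite[\S\S3.1--3.2]{Tsu99}. As $v_p(p^ll!)\leq2n$, we may compose it with multiplication by $p^{2n}$ into $\Z_p(n)$.

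\begin{lemma}\label{derham}
Let $j\geq1$.
\begin{enumerate}[\rm(i)]
\item The complex $\cB/\Fil^j$ has a finite filtration, refining $\Fil$, whose graded pieces are the $\omega^q_X[-q]$ for $q<j$, each occurring $j-q$ times.
\item The fibre of $\cA/\Fil^j\to\omega_X^{<j}$ is killed by $(pe)^{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\cB'=\cB\otimes_S\OO_K$ is filtered quasi-isomorphic to $\omega_X^\bullet$. If we filter $\mathrm{gr}^h_{\Fil}\cB$ by the $\Fil^lS\cdot\Fil^{h-l}\cB$, the graded pieces are $\mathrm{gr}^lS\otimes\mathrm{gr}^{h-l}\cB'$ for $0\leq l\leq h$. This gives (i).

For (ii), filter $\cA$ by $\Fil^lS\cdot\cA+\Fil^{l-1}S\cdot\theta\wedge\cA$. The zeroth graded piece of $\cA/\Fil^j$ is $\cB'/\Fil^j\simeq\omega_X^{<j}$. Since $dE^{[l]}=tE'(t)E^{[l-1]}\theta$, the $l$-th piece for $1\leq l<j$ is the fibre of multiplication by $\pi E'(\pi)$ on $\cB'/\Fil^{j-l}$. The later pieces vanish. The non-zero monomials of $\pi E'(\pi)$ have distinct valuations, and one of them is $e\pi^e$. So $\pi E'(\pi)$ divides $pe$.
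\end{proof}

\subsection{The special fibre}
Put $\cK=\cA/F^1$. The next proposition is a form of \cite[\S4]{GL21} and of the Mazur-Ogus theorem \cite[Theorem 8.20]{BO78}. We give a proof which allows for $\Delta$.

\begin{prop}\label{special}
\
\begin{enumerate}[\rm(i)]
\item The pro-sheaf $\cL^n$ is $p$-torsion-free, and there is an injection $\gamma_0:\cL^n\to\cH^n(\cK)$ which respects symbols.
\item There is a natural isogeny $\sigma_0:\cL^n[-n]\to\cT'/F^1$ whose projection to $\cK$ induces $\gamma_0$.
\item If $n\leq p-2$, then $\cR(n)\cong F^1\cS(n)$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $Z=Z_0$ and write $\tilde\omega^\bullet=\cK/p$. This is an extension of $\omega_Y^\bullet$ by $\omega_Y^\bullet[-1]$, and $\varphi_q$ induces the inverse Cartier operator $C^{-1}$ in degree $q$. For $\omega^\bullet_Y$ the map $C^{-1}$ is an isomorphism onto cohomology \cite[Theorem 4.12]{Kat89}. Moreover $1-C^{-1}$ maps closed forms onto cohomology, with kernel generated by symbols (\cite[Theorem 6.1.1]{Tsu96}, \cite[Corollary 2.13]{Lor02}). The first fact shows that the boundary maps of the extension vanish. Both facts then pass to $\tilde\omega^\bullet$ by the snake lemma.

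Let $\cN^j\subset\cK$ have terms $p^{\max(j-q,0)}\cK^q$, and let $\mathcal{G}=\fib(1-\varphi_n:\cN^n\to\cK)$. On cohomology sheaves modulo $p$, the map $1-\varphi_n$ is $-C^{-1}$ in degrees $<n$, is $1-C^{-1}$ on closed forms in degree $n$, and is the identity in degrees $>n$. So $\mathcal{G}/p^r$ is a $\Z/p^r$-flat sheaf $\cL'_r$ placed in degree $n$, and $\cL'_1\subset\tilde\omega^n$ is generated by symbols. If $w\in\cK^n$ is a symbol then $(1-\varphi_n)w$ is exact, because
\[
\varphi_1(d\log x)=d\log x+d\bigl(p^{-1}\log(\varphi(x)/x^p)\bigr).
\]
Hence $w$ lifts to $\cL'_r$, and such lifts generate $\cL'_r$ by Nakayama's lemma.

Over $Y^\circ$ we have $\cH^n(\cK/p^r)=W_r\Omega^n\oplus W_r\Omega^{n-1}\theta$, compatibly with symbols \cite[III.1]{IR83}. So $\cL'_r\to\cH^n(\cK/p^r)$ induces a surjection $\cL'_r\to\cL^n_r$. On the $p$-torsion $p^{r-1}\cL'_r\cong\cL'_1$, this surjection is restriction to $Y^\circ$ followed by the map $p^{r-1}:\Omega^q\to W_r\Omega^q$. Both are injective, the second by \cite[I.3.4]{Ill79}. Thus $\cL'_r\cong\cL^n_r$, and (i) follows.

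For any $Z$, let $\eta\cK$ be the complex with terms $\{x\in p^q\cK^q:dx\in p^{q+1}\cK^{q+1}\}$, and let $\eta_j\cK=\{x\in\cK:p^jx\in\eta\cK\}$. We have $\eta_j\cK/p\eta_{j+1}\cK=\tau_{\leq j}(\cK/p)$. Since $\eta=\eta_0$ preserves quasi-isomorphisms, so does each $\eta_j$. Therefore
\[
\mathcal{G}'=\fib(p^n-\varphi:\eta_n\cK\to\eta\cK)
\]
is globally defined, and its inclusion in $\cT'/F^1$ is an isogeny. For $Z=Z_0$ the maps $\varphi_j:\cN^j\to\eta_j\cK$ are quasi-isomorphisms. For $j=0$ this is the Cartier isomorphism, as $\eta\cK/p$ is quasi-isomorphic to the Bockstein complex $\cH^\bullet(\cK/p)$. The general case follows by induction, since $\cN^j/\cN^{j+1}\to\tau_{\leq j}(\cK/p)$ also induces $C^{-1}$. So $(\varphi_n,\varphi):\mathcal{G}\to\mathcal{G}'$ is a quasi-isomorphism, and it respects the projections to $\cK$ up to homotopy. This proves (ii).

By \eqref{image}, $\cS(n)/F^1$ is locally $\mathcal{G}$, so $\gamma_0$ identifies it with $\cL^n[-n]$. The projection from $\cS(n)$ respects symbols. By (T) and Lemma \ref{symbols} it equals $\rho$, which gives (iii).
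\end{proof}

The \emph{Hyodo-Kato class} of $\zeta\in H^i(\cL^n[-n])$ is the image of $\sigma_0\zeta$ in $H^i_{\HK}$. We write $c_{\HK}(\zeta)$ for its image in $H^i_{\dR}$, and $c_{\HK}(z)=c_{\HK}(d\log z)$. When $\cK$ is represented by the Hyodo-Kato complex $W_\bullet\tilde\omega_Y^\bullet$, the map $\sigma_0$ is the inclusion of logarithmic forms, so this is the usual class.

\subsection{A uniform bound}
We can now compare the obstruction with the Hyodo-Kato class.

\begin{prop}\label{uniform}
Let $\zeta\in H^i(\cL^n[-n])$. Then $\ob(\zeta)$ is torsion if and only if $c_{\HK}(\zeta)\in\Fil^nH^i_{\dR}$, and in that case it is killed by $p^{a+2n(s+3)}$. Moreover $\cR(n)$ is isogenous to $\omega_X^{<n}[-1]$.
\end{prop}
\begin{proof}
The identity $v_p(\lfloor px\rfloor!)=\lfloor x\rfloor+v_p(\lfloor x\rfloor!)$ gives
\begin{equation}\label{contract}
\varphi^h(I_1)\subset p^{\mu_h}I_1,\qquad\mu_h=\sum_{0\leq l<h}\lfloor p^l/e\rfloor.
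\end{equation}
Since $p^{s+1}>en$, we have $\mu_h\geq n(h-s-1)$. Also $\mu_h-nh\to\infty$. Put $b=n(s+2)$. The series $\sum_{h\geq0}p^{b-n(h+1)}\varphi^h$ then converges to an endomorphism of $F^1\cA$, and of $F^1\cB$, whose product with $p^n-\varphi$ is $p^b$. So $p^b$ kills $F^1\cT'$, and $p^b\sigma_0$ lifts to an isogeny $\sigma:\cL^n[-n]\to\cT'$.

Compose $\sigma$ with $\cT'\to\cA/\Fil^n$, and complete the result to an exact triangle
\[
\cP\xrightarrow{\ \mathrm{pr}\ }\cL^n[-n]\xrightarrow{\ o\ }\cA/\Fil^n\xrightarrow{+1}.
\]
The fibre of $\cT'\to\cA/\Fil^n$ is $\cT$, so $\sigma$ induces an isogeny $\cP\to\cT$. As $\cP$ lies in degrees $\leq n$, we may compose with $\alpha$ to get an isogeny $\beta:\cP\to\Psi(n)$. We claim that
\begin{equation}\label{factor}
\rho\beta=p^{b+3n}\,\mathrm{pr}.
\end{equation}
It is enough to check this on $\cH^n$. Let $\gamma:\cH^n(\cT)\to\cH^n(\cK)$ be the projection. Then $\gamma_0\rho\alpha=p^{3n}\gamma$ on symbols. By (CN) and Lemma \ref{symbols}, symbols generate $\cH^n(\cT)$ up to a fixed power of $p$. On $\cH^n(\cP)$ we have $\gamma=p^b\gamma_0\mathrm{pr}$. Hence \eqref{factor} holds after applying $\gamma_0$ and multiplying by a power of $p$. Proposition \ref{special}(i) removes both operations. The last assertion of the proposition follows from \eqref{factor} and Lemma \ref{derham}(ii).

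Let $v\in H^i(\cB)_\Q$ be the image of $\sigma\zeta$. It satisfies $\varphi v=p^nv$, and it lifts $p^b$ times the Hyodo-Kato class of $\zeta$. There is only one such lift: by (HK) the kernel of $H^i(\cB)_\Q\to H^i_{\HK}$ is $H^i(F^1\cB)_\Q$, on which $p^n-\varphi$ is bijective. So $v$ is the lift given by the section in (HK). By Lemma \ref{derham}(ii) and Hodge-de Rham degeneration in characteristic zero,
\[
H^i(\cA/\Fil^n)_\Q=H^i_{\dR}/\Fil^n,
\]
and we have shown that $o(\zeta)$ maps to $p^bc_{\HK}(\zeta)$ in this group. By \eqref{factor}, $o(\zeta)$ is torsion if and only if $\ob(\zeta)$ is. This proves the equivalence.

Finally $v_p(e)\leq s$, so by Lemma \ref{derham}(ii) the torsion of $H^i(\cA/\Fil^n)$ is killed by $p^{a+(n-1)(s+1)}$. If $o(\zeta)$ is torsion, this multiple of $\zeta$ therefore comes from $H^i(\cP)$. Now apply \eqref{factor}, noting that $(n-1)(s+1)+b+3n\leq2n(s+3)$.
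\end{proof}

\begin{rem}\label{compare}
In \cite{BEK14} and \cite{GL21} the gluing uses $\tau_{\leq n}R\epsilon_*\cS(n)$. For $n\leq p-2$ this agrees with Definition \ref{definition}, by (T) and because $R\epsilon_*\cR(n)$ lies in degrees $\leq n$. To see the latter, take $Z=Z_0$. By \eqref{contract}, $1-\varphi_n$ is bijective on $F^1\cA^q$ for $q\geq n$. Removing these terms from $F^1\cS(n)$ leaves a complex in degrees $\leq n$ whose terms are acyclic on affines. For $n=p-1$ the two definitions are isogenous, since $\cS(n)$ is isogenous to $\cT$ and $\cR(n)$ to $\omega_X^{<n}[-1]$. We make no claim about the integral structure $\cS(p-1)$.
\end{rem}

\section{Torsion in relative syntomic cohomology}

In this section $1\leq n\leq p-2$. We put $m=\lfloor en/(p-1)\rfloor+1$, so that
\begin{equation}\label{m}
m\leq e,\qquad m\leq p^s,\qquad(p-1)m>en.
\end{equation}

\subsection{Reduction to a de Rham complex}
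We first dispose of the steps of the filtration below $m$.

\begin{prop}\label{frobenius}
The complex $F^1\cS(n)/F^m\cS(n)$ is killed by $p^{ns}$.
\end{prop}
\begin{proof}
If $s=0$ then $m=1$, so let $s\geq1$. The complex is the fibre of $1-\varphi_n:V'\to V$, where $V=F^1\cA/F^m\cA$ and $V'\subset V$ is the image of $F^1\Fil^n\cA$. We have $p^nV\subset V'$ by \eqref{image}, and $\varphi^s=0$ on $V$ because $m\leq p^s$. Hence $\sum_{h=0}^{s-1}p^{n(s-h)}\varphi^h$ is a map of complexes $V\to V'$, and both of its composites with $1-\varphi_n$ equal $p^{ns}$.
\end{proof}

\begin{lemma}\label{ideals}
Let $0\leq j\leq n$.
\begin{enumerate}[\rm(i)]
\item Multiplication by $t^m$ gives an isomorphism $D/\Fil^jD\to F^mD/F^m\Fil^jD$.
\item $F^{m+ej}D\subset pF^mD+F^m\Fil^jD$.
\item $F^m\Fil^jD\subset t^m\Fil^jD+p\Fil^jD+\Fil^{j+1}D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{local} we may replace $D$ by $S$. In (i) and (ii) we may assume $j\geq1$. Let $l\geq m+ej$ and $w=\lfloor(l-m)/e\rfloor\geq j$. Expanding $t^{ew}=(E+pc)^w$ shows that $t^{l-m}\in(E^j,p^{w+1-j})W[t]$. Now $\lfloor l/e\rfloor\leq w+1$ and $S/\Fil^jS$ is torsion-free, so
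\begin{equation}\label{estimate}
b_l\in p^gt^mW[t]+(I_m\cap\Fil^jS),\qquad g=w+1-v_p((w+1)!)-j.
\end{equation}
Here $g\geq\min(w+1,p-1)-j\geq1$, which proves (ii). For $m\leq l<m+ej$ we have $l<ep$, so $b_l\in t^mW[t]$. Thus the map in (i) is surjective. It is injective because $S/\Fil^jS$ is a successive extension of copies of $\OO_K$.

For (iii), write $x\in I_m\cap\Fil^jS$ as $fE^j+x'$ with $f\in W[t]$ and $x'\in\Fil^{j+1}S$. Reducing modulo $I_m$ and using \eqref{image} for $j+1$, we find $f\in(p,t^m)$.
\end{proof}

For $\cE\in\{\cA,\cB\}$ and $0\leq j\leq n$, define
\[
C_j(\cE)=F^m\cE/F^m\Fil^j\cE,\qquad Q_j(\cE)=\mathrm{coker}\bigl(1-\varphi_j:F^m\Fil^j\cE\to F^m\cE\bigr).
\]
The terms of $C_j(\cE)$ are torsion-free. As $\cB$ is $S$-linear, Lemma \ref{ideals}(i) gives an isomorphism of complexes $t^m:\cB/\Fil^j\cong C_j(\cB)$.

\begin{prop}\label{linear}
The map $1-\varphi_j:F^m\Fil^j\cE\to F^m\cE$ is injective, and the terms of $Q_j(\cE)$ are torsion-free. Moreover $Q_j(\cE)/p=C_j(\cE)/p$ as quotients of $F^m\cE$. In particular $F^m\cS(n)\simeq Q_n(\cA)[-1]$.
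\end{prop}
\begin{proof}
Let $V=F^m\Fil^j\cE/p$, a subcomplex of $F^m\cE/p$. It suffices to show that $\varphi_j$ maps $V$ into itself and is nilpotent there. For then $1-\varphi_j$ is, modulo $p$, an automorphism of $V$ followed by the inclusion.

For $l\geq m$ let $V_l\subset V$ be the image of $t^l\Fil^j\cE$. By \eqref{m} we have $pl\geq l+1+ej$. Since $t^e\equiv E\bmod p$, the image of $t^{pl}\cE$ in $F^m\cE/p$ lies in $V_{l+1}$. Hence $\varphi_j(V_l)\subset V_{l+1}$.

On $\Fil^{j+1}\cE$ we have $\varphi_j=p\varphi_{j+1}$. So Lemma \ref{ideals}(iii) gives
\[
\varphi_j(F^m\Fil^j\cE)\subset(t^{pm}\cE+p\cE)\cap F^m\cE=t^{pm}\cE+pF^m\cE,
\]
where the equality holds because $\cE/F^m\cE$ is torsion-free. Thus $\varphi_j(V)\subset V_{m+1}$. Finally $V_{ep}=0$, since $t^{ep}=p!\,b_{ep}$.
\end{proof}

\subsection{Torsion-freeness}
The complexes $Q_j$ and $C_j$ need not agree integrally. We get around this by lifting classes modulo $p$ to $F^m\cB$, which maps to both.

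\begin{lemma}\label{onto}
Suppose that $H^i_{\Hdg}$ is torsion-free. Then for all $j,l\geq0$ the maps
\[
H^{i-1}(\cB)\to H^{i-1}(\cB/(p,F^l)),\qquad H^{i-1}(\cB)\to H^{i-1}(\cB/(p,\Fil^j))
\]
are surjective.
\end{lemma}
\begin{proof}
We begin with an observation. Consider a finitely filtered complex whose graded pieces have the form $\omega^q_X[-q]$ and whose spectral sequence degenerates rationally. The boundary maps between its subquotients have torsion image. By induction on the length, $H^i$ of every subquotient is torsion-free, and all boundary maps $H^{i-1}\to H^i$ vanish.

In particular $\mathbb{H}^i(X,\omega^\bullet_X)$ is torsion-free. Represent $R\Gamma(\cB)$ by a bounded complex $P$ of finite free $S$-modules whose differentials vanish modulo the maximal ideal. Since $H^i(P\otimes\OO_K)$ is torsion-free, $d^{i-1}\otimes\OO_K=0$. By (HK) the cohomology of $P[1/p]$ is free, so the image of $d^{i-1}[1/p]$ is a direct summand. It has rank zero at $t=\pi$, and $S$ is a domain. Hence $d^{i-1}=0$, and
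\begin{equation}\label{basechange}
H^{i-1}(P)\to H^{i-1}(P\otimes S')\ \text{ is surjective for every quotient $S'$ of $S$.}
\end{equation}
Taking $S'=S/(p,I_l)$ gives the first claim.

For $h\geq1$ consider the exact triangle $\cA/\Fil^h\to\cB/\Fil^h\to\cB/\Fil^{h-1}$ coming from \eqref{theta}. The first map is injective on rational cohomology, because its composite with $\cB/\Fil^h\to\omega_X^{<h}$ is an isogeny. Taking total dimensions over $K_0$, we get
\[
\dim H^*(\cB/\Fil^h)_\Q=\dim H^*(\cB/\Fil^{h-1})_\Q+\sum_{q<h}\dim H^*(X,\omega_X^q)_\Q.
\]
By induction, the filtration of Lemma \ref{derham}(i) degenerates rationally. The observation now shows that $H^i(\cB/\Fil^j)$ is torsion-free, and that for $h\geq j$ both maps in
\[
H^{i-1}(\cB/\Fil^h)\to H^{i-1}(\cB/\Fil^j)\to H^{i-1}(\cB/(p,\Fil^j))
\]
are surjective. For large $h$ the map $\cB/(\Fil^jS)\cB\to\cB/((\Fil^jS)\cB+\Fil^h\cB)$ is a quasi-isomorphism, being the identity when $Z=Z_0$. So the displayed composite factors through $H^{i-1}(P\otimes S/\Fil^jS)$, and \eqref{basechange} gives the second claim.
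\end{proof}

\begin{prop}\label{free}
Suppose that $H^i_{\Hdg}$ is torsion-free. Suppose also that either $en<p-1$, or $H^{i-1-q}(X,\omega^q_X)=0$ for $q\leq n-2$. Then $H^{i+1}(F^m\cS(n))$ is torsion-free.
\end{prop}
\begin{proof}
Write $Q_j=Q_j(\cB)$. By Proposition \ref{linear}, $t^m$ identifies $\cB/(p,\Fil^j)$ with $Q_j/p$. Lemma \ref{onto} therefore shows that the composite
\begin{equation}\label{surj}
H^{i-1}(F^m\cB)\to H^{i-1}(Q_j)\to H^{i-1}(Q_j/p)
\end{equation}
is surjective. It follows that $H^i(Q_j)$ is torsion-free and $H^{i-1}(Q_j)/p=H^{i-1}(Q_j/p)$.

From \eqref{theta} and Proposition \ref{linear} we obtain an exact sequence
\[
H^{i-1}(Q_n)\xrightarrow{\ N\ }H^{i-1}(Q_{n-1})\to H^{i+1}(F^m\cS(n))\to H^i(Q_n).
\]
So it is enough to prove that the boundary map $N$ is surjective. Its cokernel is derived $p$-complete, and we may check this after projecting to $H^{i-1}(Q_{n-1}/p)$.

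Under the second hypothesis $H^{i-1-q}(X,\omega_X^q/p)=0$ for $q\leq n-2$. Then $H^{i-1}(Q_{n-1}/p)=0$ by Lemma \ref{derham}(i), and we are done.

Now let $en<p-1$, so that $m=1$. Put $\overline{\cE}=F^1\cE/(pF^1\cE+F^{1+en}\cE)$. We claim that $\overline{\cA}$ is acyclic. For $Z=Z_0$, its graded pieces for $F$ are the complexes $(\tilde\omega^\bullet,d+h\theta\wedge)$ with $1\leq h\leq en$. Their differentials are linear over $p$-th powers, so by \'etale base change we may compute on a standard chart, with $t=x_1\cdots x_f$. By the K\"unneth formula we may discard the other variables. What remains is a direct sum, over the non-zero monomials $x^\nu$ of $k[x_1,\ldots,x_f]/(x_1\cdots x_f)$, of the Koszul complexes of $(\nu_1+h,\ldots,\nu_f+h)$. Some $\nu_l$ is zero and $h$ is a unit in $k$, so each of them is acyclic.

By the claim, the boundary map $N$ is bijective on $H^{i-1}(\overline{\cB})$. By Lemma \ref{ideals}(ii), $F^1\cB\to Q_{n-1}/p$ factors through $\overline{\cB}$. Consider
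\[
H^{i-1}(F^1\cB)\to H^{i-1}(\overline{\cB})\xrightarrow{\ N\ }H^{i-1}(\overline{\cB})\to H^{i-1}(Q_{n-1}/p).
\]
The first map is surjective by Lemma \ref{onto}, since $t$ identifies $\cB/(p,F^{en})$ with $\overline{\cB}$. The last map is surjective by \eqref{surj}. By naturality of boundary maps, the composite factors through $N:H^{i-1}(Q_n)\to H^{i-1}(Q_{n-1}/p)$, which is therefore surjective.
\end{proof}

In a smaller range Proposition \ref{linear} holds integrally. This gives a semistable form of the fundamental triangle \cite[Theorem 5.4]{BEK14}, with no hypothesis on cohomology.

\begin{prop}\label{triangle}
If $2en<p-1$, then $\cR(n)\cong(F^1\cA/F^1\Fil^n\cA)[-1]$.
\end{prop}
\begin{proof}
Here $m=1$ and $p\geq5$. Let $h\geq1$ and $l\geq p^h$, and apply \eqref{estimate} with $j=n$. Then $w\geq2np^{h-1}$. For $h=1$ we get $g\geq\min(w+1,p-1)-n>n$. For $h\geq2$ we get $g\geq(w+1)/2-n>n(p^{h-1}-1)\geq nh$. Since $\varphi^h(F^1)\subset F^{p^h}$, the series $\sum_{h\geq0}p^{-nh}\varphi^h$ converges to a map $F^1\cA\to C_n(\cA)$ which is congruent to the projection modulo $p$. It kills $(1-\varphi_n)F^1\Fil^n\cA$. The induced map $Q_n(\cA)\to C_n(\cA)$ is an isomorphism modulo $p$ by Proposition \ref{linear}, hence an isomorphism. Now use Proposition \ref{special}(iii).
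\end{proof}

\section{The integral lifting criterion and its sharpness}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta=d\log z$. Part (a) follows from \eqref{criterion} and Proposition \ref{uniform}, and it contains the ``only if'' statements of (b) and (c).

Suppose that $z$ is Hodge and that the hypotheses of (b) or (c) hold. In both cases $n\leq p-2$. By Propositions \ref{special}(iii) and \ref{uniform}, $\ob(\zeta)$ is a torsion element of $H^{i+1}(F^1\cS(n))$. By Proposition \ref{frobenius}, the kernel and cokernel of
\[
H^{i+1}(F^m\cS(n))\to H^{i+1}(F^1\cS(n))
\]
are killed by $p^{ns}$. So $p^{ns}\ob(\zeta)$ is the image of a torsion element, which vanishes by Proposition \ref{free}. Hence $p^{ns}z$ lifts. In case (b) we have $s=0$.
\end{proof}

\subsection{Examples}
From now on $k=\overline{\mathbb{F}}_p$. By proper base change, a class $w\in H^i(\Psi(n))$ has an \'etale realisation $\bar w\in H^i((X\setminus\Delta)_{\overline K},\Z_p(n))$.

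\begin{lemma}\label{rigid}
Suppose that $\Delta=\emptyset$, that $H^{2n-1}_{\dR}=0$ and that $H^{2n}(X_{\overline K},\Z_p)$ is torsion-free. Then for $w\in H^{2n}(\Psi(n))$ the class $\bar w$ depends only on $\rho(w)$.
\end{lemma}
\begin{proof}
The kernel of $\rho$ is a quotient of $H^{2n}(\cR(n))$. This group is torsion by the last assertion of Proposition \ref{uniform}. (For $n=0$ the map $\rho$ is an isomorphism.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $E_0/k$ be an ordinary elliptic curve. Let $E_1$ be its canonical lift to $\OO_K$, and let $E_2$ be a lift whose Serre-Tate parameter is a primitive $p^\sigma$-th root of unity. By \cite[Theorem 2.1]{Katz81}, multiplication by $p^c$ lifts to a map $E_1\to E_2$ exactly when $c\geq\sigma$. Let $f$ be the lift of $p^\sigma$. It is not divisible by $p$, so it is non-zero on $E_1[p](\overline K)$. Let $\lambda$ be the pullback of the Poincar\'e bundle along $f\times1$ to $A=E_1\times E_2$. Its class in $H^2(A_{\overline K},\Z_p(1))$ is the map induced by $f$ on Tate modules, so it is not divisible by $p$. The reduction of $\lambda$ is $p^\sigma$ times the Poincar\'e bundle.

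Let $\tilde A$ be the blow-up of $A$ along $A[2]$, and let $\Sigma=\tilde A/\pm1$ be the Kummer surface, which is smooth over $\OO_K$. Let $\ell\in\mathrm{Pic}(\Sigma)$ be the norm of the pullback of $\lambda$. It pulls back to $2\lambda$ on $\tilde A$, so its geometric \'etale class is not divisible by $p$. Its reduction is $p^\sigma\ell_0$ for some $\ell_0\in\mathrm{Pic}(\Sigma_k)$.

Take $X=\Sigma^n$ and $z=\ell_0\times\cdots\times\ell_0$. The exterior product $w\in H^{2n}(\Psi(n))$ of the Kummer classes of $\ell$ satisfies $\rho(w)=p^{n\sigma}d\log z$, so $p^{n\sigma}z$ lifts. By the K\"unneth formula $\bar w$ is not divisible by $p$. If $\rho(w')=p^cd\log z$ with $c<n\sigma$, then Lemma \ref{rigid} gives $\bar w=p^{n\sigma-c}\bar w'$, a contradiction. Finally $e=p^{\sigma-1}(p-1)$, so $s=\sigma$ when $n<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $G=\Z/p$. The Godeaux-Serre construction (see \cite{Ray79} or \cite[\S2]{BMS18}) gives a linear action of $G$ on a projective space over $\OO_K$, and a smooth complete intersection $\tilde B$ of relative dimension $>2n$ on which $G$ acts freely. Put $B=\tilde B/G$ and $n_0=[K(\mu_p):K]$. Let a generator of $G$ act on $V=\OO_K[\mu_p]\subset\overline K$ by a primitive $p$-th root of unity. The module $V$ is free of rank $n_0$. The bundle $(V\otimes\OO)\oplus\OO(1)^{n-n_0}$ on $\tilde B$ descends to a bundle $\cV$ of rank $n$ on $B$.

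By weak Lefschetz, $H^*(B_{\overline K},\mathbb{F}_p)$ agrees with $H^*(G,\mathbb{F}_p)[h]$ in degrees $\leq2n$, where $h=c_1(\OO(1))$. Let $y$ generate $H^2(G,\mathbb{F}_p)$. As $V\otimes\overline K$ is a sum of non-trivial characters, $c_n(\cV)$ is a unit multiple of $y^{n_0}h^{n-n_0}$ modulo $p$. Hence
\begin{equation}\label{chern}
c_n(\cV)\neq0\quad\text{in }H^{2n}(B_{\overline K},\Z_p(n)).
\end{equation}
Let $P\to B$ be the bundle of lines in $\cV$, with hyperplane class $\xi$. The complement $U$ of the zero section of $\cV$ is a $\mathbb{G}_m$-torsor over $P$. Let $X$ be the associated $\mathbb{P}^1$-bundle, and let $\Delta=X\setminus U$ be the union of its sections $\Delta_0$ and $\Delta_\infty$.

We first compute Hodge cohomology. For $j+q\leq2n$, the group $H^j(\tilde B,\Omega^q)$ is $\OO_Kh^q$ if $j=q$ and is zero otherwise \cite[XI, 1.5]{SGA7}. So in this range $H^j(B,\Omega^q)=H^{j-q}(G,\OO_K)$, which vanishes when $j+q$ is odd. By the projective bundle formula $H^{2n-1}_{\Hdg}(P)=0$. The Gysin sequence now identifies $H^{2n-1}_{\Hdg}$ of $(X,\Delta)$ with the kernel of $\xi$ on $H^{2n-2}_{\Hdg}(P)$. Taking the coefficient of $\xi^{n-1}$ embeds this kernel in $H^0(B,\OO)$. Thus $H^{2n-1}_{\Hdg}$ is torsion-free and equals $H^{n-1}(X,\omega^n_X)$. In particular every class of degree $2n-1$ and weight $n$ is Hodge.

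The $p$-group $G$ fixes a non-zero vector of $V\otimes k$. This gives a trivial line subbundle of $\cV_k$, hence a closed immersion $\mathbb{G}_m\times B_k\to U_k$ of codimension $n-1$. Let $z\in H^{2n-1}(U_k,\Z(n))$ be the pushforward of the coordinate of $\mathbb{G}_m$. Its residue along $\Delta_0\cong P$ is, up to sign, the class of a section of $P_k\to B_k$.

Suppose that $d\log z=\rho(w)$. The residue $\Psi_X(n)\to\Psi_P(n-1)[-1]$ corresponds under $\rho$ to the residue of logarithmic forms, up to sign; by Lemma \ref{symbols} it is enough to check this on symbols. Restrict the residue of $w$ to a fibre $\mathbb{P}^{n-1}_{\OO_K}$ of $P\to B$. Its image under $\rho$ is the class of $\pm\xi^{n-1}$. By Lemma \ref{rigid}, its \'etale realisation is $\pm\xi^{n-1}$ too. So the residue of $\bar w$ has the form
\[
\pm\xi^{n-1}+\sum_{l<n-1}w_l\xi^l,\qquad w_l\in H^*(B_{\overline K},\Z_p(n-1-l)).
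\]
By the Gysin sequence of $U\to P$, this class is killed by $\xi$. Expanding its product with $\xi$ in the basis $1,\ldots,\xi^{n-1}$, we find that the constant coefficient is $\pm c_n(\cV)$. This contradicts \eqref{chern}, so $z$ does not lift.

Finally, $K_0$ has a unique extension of each degree prime to $p$. So if $e\mid p-1$, then $K\subset K_0(\mu_p)$ and $n_0=(p-1)/e$.
\end{proof}

\end{document}
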